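\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\epsilon}{\varepsilon}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{Assumption}{Assumption}
\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\T{{\mathcal T}}
\def\one{{\mathbf 1}}
\DeclareMathOperator{\supp}{supp}

\title[Reflected random walks in orthants]{Reflected random walks in orthants: minimal harmonic functions and unstable Martin boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study reflected random walks in $\N^d$ which drift towards the coordinate axes and escape to infinity along them. For bounded jumps, the minimal Martin boundary has exactly $d$ points when $d\leq3$, and this fails in every dimension $d\geq4$. It has $d$ points under a first moment assumption alone when $d=2$, or when the reflection is normal. For walks of product type in any dimension we compute the full Martin boundary: its topological dimension is one less than the rank over $\mathbb Q$ of $d$ parameters of the model. In the quadrant, we prove the instability theorem of Ignatiouk-Robert, Kurkova and Raschel under weaker hypotheses. Given Cram\'er's condition for the interior steps, these are necessary and sufficient for the underlying asymptotics of the Green function.
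\end{abstract}

\maketitle

\section{Introduction}

\subsection{Martin boundary and instability}

\subsubsection*{Martin boundary theory in brief}
Let $Z$ be a transient irreducible Markov chain on $\N^d$, where $\N=\{0,1,\ldots\}$. Its Green function and Martin kernel are
\[
g(x,y)=\sum_{n\geq0}\P_x\bigl(Z(n)=y\bigr)\qquad\text{and}\qquad K(x,y)=\frac{g(x,y)}{g(0,y)}.
\]
The Martin boundary is the compact space of pointwise limits of $K(\cdot,y)$ as $y$ goes to infinity. A positive harmonic function is minimal if the only non-negative harmonic functions below it are its multiples. The minimal functions equal to $1$ at the origin form the minimal boundary, and by the Poisson--Martin theorem every non-negative harmonic function is an integral of them \cite{Do-59,Wo-00}.

\subsubsection*{Instability in the quadrant}
Ignatiouk-Robert, Kurkova and Raschel \cite{IKR} considered walks in $\N^2$ whose drift points towards the corner, but which are pushed outwards along both axes. Under exponential moment assumptions, they proved that the minimal boundary has two points. They also proved that the full boundary is homeomorphic to $\Z\cup\{\pm\infty\}$ or to $\R\cup\{\pm\infty\}$, according to whether the ratio of two Cram\'er exponents is rational or not. For nearest neighbor walks this phenomenon goes back to Kurkova and Malyshev \cite{KuMa-98}. The extension to higher dimensions is proposed in \cite{IKR} as a further project.

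\subsubsection*{Contribution}
In dimension $d$, one expects each axis to carry one minimal harmonic function, and no others to exist. We determine the dimensions in which this is true, and we extend the instability theorem.
\begin{itemize}
\item For bounded jumps, the expectation is correct when $d\leq3$ and false for every $d\geq4$. It is correct with no moment beyond the first in the quadrant, and for normal reflection in any dimension (Theorem~\ref{thm:min}).
\item For walks of product type, the Martin boundary has dimension $r-1$, where $r$ is the rank over $\mathbb Q$ of the inverses of the $d$ Cram\'er exponents (Theorem~\ref{thm:martin}). Arbitrarily close models can have boundaries of all dimensions $0,\ldots,d-1$.
\item In the quadrant, we assume Cram\'er's condition only for the two marginals of the interior steps. We then find the exact conditions on the boundary jumps under which the Green function is asymptotic to a sum of two exponentials (Theorem~\ref{thm:quad}).
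\end{itemize}

\subsection{Reflected random walks in orthants}
The Martin boundary is known for homogeneous walks in $\Z^d$ \cite{NeSp-66} and for reflected walks in a half-space \cite{IR-10}. Walks killed outside an orthant are studied in \cite{IR-09}. In the quadrant, Ignatiouk-Robert \cite{IR-25} has classified the asymptotics of the Green function into eight regimes, under exponential moment assumptions and for negative jumps of size one. For the regime considered here she refers to \cite{IKR}. Reflected Brownian motion in a wedge is treated in \cite{FrKoPe}. We know of no earlier determination of the Martin boundary for walks escaping along the axes of an orthant of dimension at least three.

\subsection{Methods and open questions}

\subsubsection*{Methods}
We use no generating functions. The induced chains come from \cite{FaMaMe-95}, and the last exit decomposition behind Theorem~\ref{thm:axis} from \cite{IKR}. We adapt the ratio argument of Choquet and Deny \cite{ChDe-60}. Its use in this subject, together with large deviations, is due to Ignatiouk-Robert \cite{IR-10}. Decay rates of Green functions are defined by subadditivity, as in \cite{Ze-98}. Our counterexample is a spiral. Optimal spirals are known in the large deviations of stable reflected Brownian motion in the octant \cite{LiHa}; what matters here is whether a spiral can avoid the axes.

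\subsubsection*{What remains open}
In dimension three we need bounded jumps, and we do not know whether first moments suffice. Outside the setting of Theorem~\ref{thm:martin} we do not identify the full boundary, although Corollary~\ref{cor} embeds it in a simplex.

\section{The model}

We write $e_1,\ldots,e_d$ for the canonical basis, $\one=e_1+\cdots+e_d$, and $|x|$ for the $\ell^1$-norm. Inequalities, minima and positive parts of vectors are taken coordinatewise. The vector $y$ with its $k$th coordinate deleted is $\hat y^k$.

\subsection{The main model}
Fix $d\geq2$ and $k_0\geq1$. For each $s\in\{0,\ldots,k_0\}^d$, let $\mu_s$ be a probability measure on $\{z\in\Z^d:z\geq-s\}$. The walk $Z$ on $\N^d$ has transition kernel $P$ given by
\[
p(x,y)=\mu_{x\wedge k_0\one}(y-x).
\]
\begin{Assumption}\label{as1}
Each $\mu_s$ has a finite first moment.
\end{Assumption}

We say that the jumps are bounded if all $\mu_s$ have finite support. Let $\xi$ have the interior law $\mu=\mu_{k_0\one}$, and put $m=\E\xi$ and $\Phi(a)=\E e^{\langle a,\xi\rangle}$. Let $S$ be the random walk on $\Z^d$ with steps $\xi$, and $G$ its Green function. The corner and the tubes around the axes are
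\[
\T_0=\{0,\ldots,k_0-1\}^d,\qquad \T_k=\{x\in\N^d:x_k\geq k_0,\ x_j<k_0\text{ for }j\neq k\},
\]
and $\T=\T_0\cup\T_1\cup\cdots\cup\T_d$. The reflection is called \emph{normal} if $p(x,\cdot)$ is the law of $(x+\xi)^+$ for all $x\notin\T$. This puts no restriction on the jumps from $\T$, and it always holds when $d=2$.

\subsection{Auxiliary models}
For $\Lambda\subset\{1,\ldots,d\}$, the local walk $Z^\Lambda$ lives on $\Z^\Lambda\times\N^{\Lambda^c}$. It jumps from $x$ with law $\mu_s$, where $s_j=k_0$ for $j\in\Lambda$ and $s_j=x_j\wedge k_0$ otherwise. Thus $Z^\emptyset=Z$ and $Z^{\{1,\ldots,d\}}=S$.

\begin{Assumption}\label{as2}
All the walks $Z^\Lambda$ are irreducible.
\end{Assumption}

The coordinates of $Z^\Lambda$ outside $\Lambda$ form a Markov chain, the induced chain. When it is positive recurrent, let $V^\Lambda\in\R^\Lambda$ be the stationary mean increment of the coordinates in $\Lambda$. By the ergodic theorem, this is their almost sure velocity.

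\begin{Assumption}\label{as3}
For $\Lambda\neq\emptyset$ the induced chain is positive recurrent. All coordinates of $V^\Lambda$ are negative if $\#\Lambda\geq2$, and $V_k=V^{\{k\}}$ is positive for every $k$.
\end{Assumption}

In particular all coordinates of $m$ are negative. We denote by $\pi_k$ the stationary law, on $\N^{d-1}$, of the chain induced by $\Lambda=\{k\}$. For $d=2$ these are Assumptions 1--3, 5 and 6 of \cite{IKR}, where the indices of $\pi_k$ and $V_k$ are exchanged. \emph{Assumptions \ref{as1}--\ref{as3} are in force throughout the paper.}

\section{Results}

\subsection{Statements}
The probability of escape along the $k$th axis is the harmonic function
\[
h_k(x)=\P_x\bigl(Z_k(n)<k_0\text{ for only finitely many }n\bigr).
\]
Our first result is preliminary. For $d=2$ it is \cite[Thm.~1]{IKR}.

\begin{thm}[Boundary asymptotics of the Green function]\label{thm:axis}
The walk $Z$ is transient. For fixed $x$, $k$ and $\hat y^k$,
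\[
\lim_{y_k\to\infty}g(x,y)=h_k(x)\frac{\pi_k(\hat y^k)}{V_k}.
\]
Moreover $h_k(te_l)\to\delta_{kl}$ as $t\to\infty$, so that $h_1,\ldots,h_d$ are positive and linearly independent.
\end{thm}

\begin{thm}[Minimal Martin boundary]\label{thm:min}
Suppose that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $d=2$ or, more generally, the reflection is normal; or
\item $d=3$ and the jumps are bounded.
\end{enumerate}
Then every non-negative harmonic function is a non-negative linear combination of $h_1,\ldots,h_d$, and the minimal boundary has exactly $d$ points.

On the other hand, for every $d\geq4$ there is a walk with bounded jumps, satisfying Assumptions \ref{as1}--\ref{as3}, whose minimal boundary has more than $d$ points.
\end{thm}

Let $T=\inf\{n\geq0:Z(n)\in\T\}$, and let $g^+(z,y)$ be the expected number of visits to $y$ strictly before $T$, starting from $z$. Put
\[
Pg^+(b,y)=\sum_zp(b,z)g^+(z,y),\qquad \lambda_k(y)=\sum_{b\in\T_k}\pi_k(\hat b^k)Pg^+(b,y).
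\]

\begin{cor}\label{cor}
In cases \textup{(i)} and \textup{(ii)}, if the jumps are bounded, the Martin boundary is a compact subset of the simplex with vertices $h_k/h_k(0)$. Moreover $g(x,y)\sim\sum_kh_k(x)\lambda_k(y)/V_k$ as $|y|\to\infty$ outside $\T$.
\end{cor}

The next two theorems give the more explicit formula
\begin{equation}\label{eq:G}
g(x,y)\sim\sum_{k=1}^dh_k(x)\frac{\pi_k(\hat y^k)}{V_k},\qquad|y|\to\infty,\quad x\text{ fixed}.
\end{equation}
They use Cram\'er's condition for the marginals, which is automatic for bounded jumps.

\begin{Assumption}\label{as4}
For each $k$ there is $u_k>0$ with $\E e^{u_k\xi_k}=1$ and $\E(\xi_ke^{u_k\xi_k})<\infty$.
\end{Assumption}

For $d=2$, set $\omega(y)=e^{-u_1y_1}+e^{-u_2y_2}$ and consider the following conditions.
\begin{enumerate}
\item[(M)] $\sum_zp(b,z)e^{\min(u_1z_1,u_2z_2)}<\infty$ for $b\in\T_1\cup\T_2$.
\item[(N)] $\sum_zp(b,z)e^{u_2z_2}<\infty$ for $b\in\T_1$, and $\sum_zp(b,z)e^{u_1z_1}<\infty$ for $b\in\T_2$.
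\item[(C)] $\sum_zp(b,z)G(z,y)=o(\omega(y))$ as $|y|\to\infty$ in $\N^2$, for $b\in\T_0$.
\end{enumerate}
Clearly (N) implies (M). We shall see that (C) holds as soon as the sum in (M) is also finite for $b\in\T_0$.

\begin{thm}[Interior asymptotics in the quadrant]\label{thm:quad}
Let $d=2$, and let Assumption \ref{as4} hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Conditions \textup{(M)} and \textup{(C)} imply \eqref{eq:G}.
\item Conditions \textup{(N)} and \textup{(C)} hold if and only if there are $c_1,c_2>0$ such that, for all $x$,
\[
g(x,y)\sim c_1h_1(x)e^{-u_2y_2}+c_2h_2(x)e^{-u_1y_1}\qquad\text{as }\min(y_1,y_2)\to\infty.
\]
\end{enumerate}
\end{thm}

In \cite[Thms.~3 and 4]{IKR}, $\Phi$ is assumed finite near the whole curve $\{\Phi=1\}$, and the boundary Laplace transforms are assumed finite near $(u_1,0)$ or $(0,u_2)$, and near both in the corner. This implies Assumption~\ref{as4}, (N) and (C). By contrast, (M) allows jumps with polynomial tails away from an axis.

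\begin{thm}[Interior asymptotics in any dimension]\label{thm:prod}
Suppose that the jumps are bounded, that the reflection is normal, and that the maxima $M_j=\sup_{n\geq0}\bigl(S_j(n)-S_j(0)\bigr)$ are independent. Then \eqref{eq:G} holds.
\end{thm}

The maxima are independent if $\xi$ has independent coordinates. They are also independent if $\xi$ has at most one non-zero coordinate, as one sees by running $S$ in continuous time. We say that $Z$ is of \emph{product type} if it is as in Theorem~\ref{thm:prod} and if, from each $x\in\T_k$, the coordinates other than the $k$th jump to a point distributed as $(\hat x^k+\hat\xi^k)^+$. For $\emptyset\neq J\subset\{1,\ldots,d\}$, let $r_J$ be the rank over $\mathbb Q$ of $(1/u_k)_{k\in J}$, and put $r=r_{\{1,\ldots,d\}}$.

\begin{thm}[Martin boundary]\label{thm:martin}
Suppose that $Z$ is of product type, or that $d=2$ and Assumption~\ref{as4}, \textup{(N)} and \textup{(C)} hold. Then the Martin boundary is a compact subset of the simplex with vertices $h_k/h_k(0)$. Its intersection with the open face indexed by $J$ is homeomorphic to
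\[
\R^{r_J-1}\times\Z^{\#J-r_J}.
\]
In particular it has topological dimension $r-1$. It is countable if and only if $r=1$, and it is the whole simplex if and only if $r=d$.
\end{thm}

For $d=2$ this gives $\Z\cup\{\pm\infty\}$ if $u_1/u_2\in\mathbb Q$, and $\R\cup\{\pm\infty\}$ otherwise. Section~\ref{sec:sharp} shows that (N) cannot be dropped.

As an example, take $k_0=1$, $\mu(e_j)=p_j>0$ and $\mu(-e_j)=q_j>p_j$, with $\sum_j(p_j+q_j)=1$. Use the rule $x\to(x+\xi)^+$ everywhere, except that on $\T_k$ the step $e_k$ is replaced by $Le_k$. Then
\[
u_k=\log\frac{q_k}{p_k},\qquad V_k=p_k-q_k+(L-1)p_k\prod_{j\neq k}\Bigl(1-\frac{p_j}{q_j}\Bigr).
\]
For large $L$ this walk satisfies our assumptions and is of product type. Every value $r\in\{1,\ldots,d\}$ occurs in every neighborhood of the parameters.

\subsection{Proof of Theorem~\ref{thm:martin}}
In both cases \eqref{eq:G} holds, and $\pi_k(\hat y^k)=\prod_{j\neq k}\varpi_j(y_j)$. Here $\varpi_j$ is the law of $M_j$ for product type (see Section~\ref{sec:prod}), and $(\varpi_1,\varpi_2)=(\pi_2,\pi_1)$ in the quadrant. By Lemma~\ref{lem:1d} below, $\varpi_j(n)\sim A_je^{-u_jn}$ with $0<A_j<\infty$. Divide \eqref{eq:G} by $\prod_j\varpi_j(y_j)$. Coordinates that stay bounded give negligible terms, so
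\[
K(x,y)=\frac{\sum_kh_k(x)e^{u_ky_k}/(A_kV_k)}{\sum_kh_k(0)e^{u_ky_k}/(A_kV_k)}+o(1),\qquad|y|\to\infty.
\]
As the $h_k$ are linearly independent, the boundary points in the open face $J$ correspond homeomorphically to the limits of $(u_ky_k)_{k\in J}$ in $\R^J/\R\one$, when these coordinates tend to infinity.

Such limits lie in the closure $\Gamma_J$ of the image of $\prod_{k\in J}u_k\Z$. Conversely, by Dirichlet's theorem there are $t_n\to\infty$ whose distances to all the sets $u_k\Z$ tend to zero. Adding to a given lattice point the lattice point nearest to $t_n\one$, and taking $y_k=0$ for $k\notin J$, shows that its image is a limit. Hence the set of limits is $\Gamma_J$. The annihilator of this closed group is
\[
\Bigl\{\theta\in\R^J:\sum_{k\in J}\theta_k=0\text{ and }u_k\theta_k\in\Z\text{ for all }k\in J\Bigr\},
\]
a lattice of rank $\#J-r_J$. By duality (Kronecker's theorem), $\Gamma_J\cong\R^{r_J-1}\times\Z^{\#J-r_J}$. The remaining assertions follow, using the countable sum theorem for the dimension.\qed

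\subsection{Structure of the paper and main ideas of the proofs}
In Section~\ref{sec:prelim} we prove Theorem~\ref{thm:axis}. We then reduce Theorem~\ref{thm:min} to the question whether a positive harmonic function can tend to zero along all the axes. For normal reflection this is excluded by a coupling (Section~\ref{sec:normal}). In the octant, such a function would force optimal paths to bounce from face to face forever. Each bounce increases one coordinate of a dual variable, and this gives a contradiction (Section~\ref{sec:three}). From dimension four on, a spiral can pass through faces of codimension two without meeting the axes, and such functions exist (Section~\ref{sec:counter}). Theorems~\ref{thm:quad} and \ref{thm:prod} are proved in Sections~\ref{sec:quad} and \ref{sec:prod}.

\section{Proof of Theorem~\ref{thm:axis} and preliminary results}\label{sec:prelim}

We use the renewal theorem in the following form \cite[\S24]{Sp-76}: the Green function of an irreducible walk on $\Z$ with finite mean $\bar m>0$ is bounded, and it tends to $1/\bar m$ at $+\infty$.

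\subsection{Proof of Theorem~\ref{thm:axis}}
Fix $k$ and $\hat y^k$, and let $B=\{x:x_k<k_0\}$. The walks $Z$ and $Z^{\{k\}}$ agree until they hit $B$. Let $q(z)$ be the probability of never hitting $B$ from $z$, and let $g^B$ be the Green function killed on $B$. Since $V_k>0$, we have $q(y)\to1$ as $y_k\to\infty$. In particular $Z$ is transient.

The successive visits of $Z^{\{k\}}$ to the line $\{z:\hat z^k=\hat y^k\}$ form an irreducible walk on $\Z$. By the cycle formula, its mean is $V_k/\pi_k(\hat y^k)$. The line is hit almost surely from every point. So the Green function of $Z^{\{k\}}$ from $z$ to $y$ is bounded uniformly in $z$ and $y_k$, and it tends to $\pi_k(\hat y^k)/V_k$ as $y_k\to\infty$. Subtracting the visits made after hitting $B$ gives
\[
g^B(z,y)\to q(z)\pi_k(\hat y^k)/V_k.
\]
Also $q(z)\geq\P_z(Z\text{ hits }y\text{ before }B)\,q(y)$, whence $g^B(z,y)\leq Cq(z)$ for large $y_k$, uniformly in $z$.

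Let $\nu=\delta_x+\sum_{b\in B}g(x,b)p(b,\cdot)$. Decomposing at the last visit to $B$, we get for $y\notin B$
\[
g(x,y)=\sum_{z\notin B}\nu(z)g^B(z,y),\qquad h_k(x)=\sum_{z\notin B}\nu(z)q(z)\leq1.
\]
Dominated convergence gives the stated limit.

On the event defining $h_k$, the walk eventually follows $Z^{\{k\}}$, so it visits the $k$th axis infinitely often. These $d$ events are therefore almost surely disjoint. As $h_k(te_k)\geq q(te_k)\to1$, the last assertion follows.\qed

\medskip

The probability that $Z$ never returns to $te_k$ differs by at most $1-q(te_k)$ from the same probability for $Z^{\{k\}}$, which is a positive constant. Hence
\begin{equation}\label{eq:diag}
\sup_tg(te_k,te_k)<\infty.
\end{equation}

\subsection{Harmonic functions vanishing on the axes}

\begin{lem}\label{lem:harnack}
There are $N_0$ and $c_0>0$ such that, whenever $|x-x'|=1$, some path of length at most $N_0$ and probability at least $c_0$ leads from $x$ to $x'$. Consequently $h(x)\geq c_0h(x')$ for every non-negative superharmonic $h$. The same holds for the local walks.
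\end{lem}

\begin{proof}
Otherwise, take pairs $(x_n,x_n')$ for which this fails with $N_0=n$ and $c_0=1/n$. Along a subsequence, $x_n'-x_n$ is constant, the coordinates of $x_n$ in some set $\Lambda$ tend to infinity, and the others are constant. Irreducibility of $Z^\Lambda$ gives one path whose translates work for all large $n$, a contradiction. The argument for local walks is the same.
\end{proof}

For a positive harmonic $h$, let $\P^h$ be the law of the Doob transform, with transitions $p(x,y)h(y)/h(x)$. The paths of Lemma~\ref{lem:harnack} have $\P^h$-probability at least $c_0^2$. We say that $h$ \emph{vanishes on the axes} if $h(te_k)\to0$ for every $k$. By Lemma~\ref{lem:harnack}, $h$ then tends to zero at infinity within any bounded distance of the axes.

\begin{lem}\label{lem:crit}
\begin{enumerate}[label=\textup{(\alph*)}]
\item If no positive harmonic function vanishes on the axes, then the first conclusion of Theorem~\ref{thm:min} holds. Otherwise the minimal boundary has more than $d$ points.
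\item If $h$ vanishes on the axes, then $\P^h$-almost surely $Z$ visits $\T$ only finitely often.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $h$ be minimal, with $h(t_ne_k)\geq\epsilon$ for some $k$ and some $t_n\to\infty$. Take $y=t_ne_k$ in the inequality $h(x)\geq h(y)g(x,y)/g(y,y)$. Theorem~\ref{thm:axis} and \eqref{eq:diag} give $h\geq ch_k$ with $c>0$, so $h$ is proportional to $h_k$. If this happens for all minimal functions, the Poisson--Martin theorem and the linear independence of the $h_k$ give the conclusion. If instead some $h$ vanishes on the axes, then $h,h_1,\ldots,h_d$ are linearly independent by Theorem~\ref{thm:axis}. They cannot be represented using only $d$ minimal functions.

(b) Under $\P^h$ the chain is transient, and $1/h(Z(n))$ is a positive martingale, hence almost surely bounded. But $h$ tends to zero at infinity in $\T$.
\end{proof}

\subsection{Last exit from the tubes}
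For $y\notin\T$, we have $g(x,y)=g^+(x,y)+\sum_{b\in\T}g(x,b)Pg^+(b,y)$. By Theorem~\ref{thm:axis}, the ratio $g(x,b)/\pi_k(\hat b^k)$ is within $\epsilon$ of $h_k(x)/V_k$ for all but finitely many $b\in\T_k$. This proves the following lemma.

\begin{lem}\label{lem:exit}
Let $\omega$ be a positive function such that, as $|y|\to\infty$ outside $\T$, $g^+(x,y)=o(\omega(y))$ and $Pg^+(b,y)=o(\omega(y))$ for each $b\in\T\setminus\T_0$. Then
\[
g(x,y)=\sum_{k=1}^d\Bigl(\frac{h_k(x)}{V_k}+o(1)\Bigr)\lambda_k(y)+\sum_{b\in\T_0}g(x,b)Pg^+(b,y)+o(\omega(y)).
\]
\end{lem}

\begin{proof}[Proof of Corollary~\ref{cor}, given Theorem~\ref{thm:min}]
With bounded jumps, every limit $h$ of $K(\cdot,y)$ is harmonic, so it lies in the simplex. Escape along an axis implies $T<\infty$, so $h(z)=\E_z[h(Z(T));T<\infty]$. Now
\[
g^+(z,y)=g(z,y)-\E_z[g(Z(T),y);T<\infty].
\]
By Fatou's lemma, $g^+(z,y)/g(0,y)\to0$ along every sequence converging to the boundary, and hence as $|y|\to\infty$. Apply Lemma~\ref{lem:exit} with $\omega=g(0,\cdot)$, which is comparable to $g(x,\cdot)$.
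\end{proof}

Note also that \eqref{eq:G} holds along $\T$ by Theorem~\ref{thm:axis}. It will therefore be enough to prove it outside $\T$.

\section{Proof of Theorem~\ref{thm:min} for normal reflection}\label{sec:normal}

Suppose that $h$ is positive, harmonic and vanishes on the axes. Realize the steps from outside $\T$ as $Z(n)=(Z(n-1)+\xi(n))^+$, with independent copies $\xi(n)$ of $\xi$. We apply the Doob transform to the Markov chain $(Z(n),\xi(n))$. Say that coordinate $k$ is \emph{pushed} at time $n$ if $Z(n-1)\notin\T$ and $Z_k(n-1)+\xi_k(n)<0$.

\textit{Step 1: there are finitely many pushes.} Start $Z$ at $z\notin\T$. Let $\theta_t$ be the first time at which $z_k+\xi_k(1)+\cdots+\xi_k(n)\leq-t$. Drive a second walk from $z+te_k$ by the same variables. On $\{\theta_t<T\}$ it stays above $Z$, hence outside $\T$, and it coincides with $Z$ at time $\theta_t$. Therefore
\[
h(z+te_k)\geq\E_z[h(Z(\theta_t));\theta_t<T]=h(z)\P^h_z(\theta_t<T).
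\]
If $T=\infty$ and coordinate $k$ is pushed infinitely often, then every $\theta_t$ is finite. Letting $t\to\infty$ shows that this event has $\P_z^h$-probability zero. By Lemma~\ref{lem:crit}(b) and the Markov property, there are $\P^h$-almost surely finitely many pushes.

\textit{Step 2: all coordinates tend to infinity.} Fix $L$. By Lemma~\ref{lem:harnack} and $m_k<0$, from any state with $x_k\leq L$, a push or a visit to $\T$ occurs within a bounded time, with $\P^h$-probability bounded below. By the conditional Borel--Cantelli lemma, $Z_k(n)\to\infty$ almost surely under $\P^h$. Hence there is $z$ such that the event $A=\{Z(n)\geq k_0\one\text{ for all }n\}$ has $\P_z^h(A)>0$.

\textit{Step 3: ratio limits.} For $w\in\N^d$, put $R_w(n)=h(Z(n)+w)/h(Z(n))$. This is bounded away from $0$ and $\infty$. Stopped when $Z$ leaves $\{x\geq k_0\one\}$, it is a $\P_z^h$-martingale. So on $A$ it has a limit $R_w>0$, and
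\begin{equation}\label{eq:ratio}
h(z+w)\geq h(z)\E_z^h[R_w;A].
\end{equation}
By Lemma~\ref{lem:harnack}, almost surely there are arbitrarily large $n<n'$ with $Z(n')=Z(n)+e_j$. For these, $R_{w+e_j}(n)=R_w(n')R_{e_j}(n)$. Hence on $A$ we have $R_w=e^{\langle a,w\rangle}$ for a random $a\in\R^d$.

Harmonicity at $Z(n)+k_0\one$ and Fatou's lemma give $\Phi(a)\leq1$. By Jensen's inequality $\langle a,m\rangle\leq0$. As all $m_k$ are negative, some $a_k$ is non-negative. Now \eqref{eq:ratio} yields
\[
\sum_kh(z+te_k)\geq h(z)\P_z^h(A)\qquad\text{for all }t\in\N,
\]
a contradiction. Lemma~\ref{lem:crit}(a) completes the proof.\qed

\section{Proof of Theorem~\ref{thm:min} in dimension three}\label{sec:three}

In this section $d=3$ and the jumps are bounded. We suppose that $h$ is positive, harmonic and vanishes on the axes, and we derive a contradiction. Write $\Sigma(x)=x_1+x_2+x_3$.

\subsection{A reduction}
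Let $\#\Lambda=2$. The third coordinate of $Z^\Lambda$ is positive recurrent, so its velocity is zero. By the ergodic theorem, $n^{-1}\E_x\Sigma(Z^\Lambda(n))\to\sum_jV_j^\Lambda<0$. Hence, for some $C,\delta>0$,
\[
\E_x\Sigma(Z^\Lambda(n))-\Sigma(x)\leq C-\delta n
\]
whenever that coordinate of $x$ is less than $k_0$. The bound extends to all $x$, because the mean increment is $\Sigma(m)<0$ until the coordinate drops below $k_0$. It also holds for $\#\Lambda=3$.

Now replace $P$ by $N^{-1}(P+\cdots+P^N)$ with $N$ large, and enlarge $k_0$ and $\T$ accordingly. The chain is still transient and $h$ is still harmonic, so Lemma~\ref{lem:crit}(b) remains valid. By Lemma~\ref{lem:harnack} and the last display, we have gained two properties.
\begin{enumerate}
\item[(R1)] For $Z$ and the local walks, each nearest neighbor step has probability at least some $\epsilon_0>0$.
\item[(R2)] There are $c>0$ and $\rho<1$ such that $\E_xe^{c\Sigma(Z^\Lambda(1))}\leq\rho\,e^{c\Sigma(x)}$ for all $x$, when $\#\Lambda\geq2$. In particular this holds for $Z$ outside $\T$.
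\end{enumerate}

\subsection{The cost of moving along a face}
Let $F_0=\R_+^3$, and $F_k=F_0\cap\{x_k=0\}$ for $k=1,2,3$. For $0\leq k\leq3$, let $H_k$ be the linear span of $F_k$. The local walk of $F_k$ is $Z^\Lambda$ with $\Lambda=\{1,2,3\}\setminus\{k\}$. Let $G_k$ be its Green function, which is bounded by (R2). For $v\in H_k\cap\Z^3$, let $f_k(v)$ be its probability of hitting $v$ from $0$. As $f_k(v+w)\geq f_k(v)f_k(w)$, the limit
\[
\sigma_k(v)=\lim_{n\to\infty}-n^{-1}\log f_k(nv)=\inf_{n\geq1}-n^{-1}\log f_k(nv)
\]
exists. By (R1) it extends to a finite, convex, positively homogeneous function on $H_k$. From the definition and (R2),
\begin{equation}\label{eq:cost}
G_k(0,v)\leq Ce^{-\sigma_k(v)},\qquad\sigma_k(v)\geq\max(0,c\Sigma(v)).
\end{equation}

\begin{lem}\label{lem:smooth}
Each $\sigma_k$ is differentiable on $H_k\setminus\{0\}$, and $\sigma_0$ is the support function of $\{\Phi\leq1\}$.
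\end{lem}

\begin{proof}
The function $\sigma_k$ is the support function of the compact convex set $D'=\{a\in H_k:\langle a,\cdot\rangle\leq\sigma_k\}$. Let $D$ be the set of $a\in H_k$ for which the local walk has a positive superharmonic function $\psi_a$ with
\[
\psi_a(z+w)=e^{\langle a,w\rangle}\psi_a(z),\qquad w\in H_k\cap\Z^3.
\]
For $k=0$, this set is $\{\Phi\leq1\}$. By (R1), $D$ is closed. If $a\in D$ then $f_k(v)\leq e^{-\langle a,v\rangle}$, so $D\subset D'$. If $a$ is interior to $D'$, then $\sum_{v\in H_k\cap\Z^3}G_k(z,v)e^{\langle a,v\rangle}$ converges by \eqref{eq:cost}, and it shows that $a\in D$.

Suppose that one step of the walk multiplies $\psi_a$, in the mean, by at most a constant less than $1$. Since the jumps are bounded, $\psi_ae^{\langle b,\cdot\rangle}$ is then superharmonic for small $b$, so $a$ is interior to $D$. By (R2), $D$ thus has non-empty interior, and $D=D'$.

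Finally let $a,b\in D$ with $a_j\neq b_j$, and put $\psi=\sqrt{\psi_a\psi_b}$. Apply the identity $2\sqrt{\alpha\beta}=\alpha+\beta-(\sqrt\alpha-\sqrt\beta)^2$ to the one-step ratios of $\psi_a$ and $\psi_b$. In the last term keep only the step $e_j$. We find that one step multiplies $\psi$, in the mean, by at most
\[
1-\tfrac12\epsilon_0\bigl(e^{a_j/2}-e^{b_j/2}\bigr)^2<1.
\]
So $(a+b)/2$ is interior to $D$. Hence $D$ is strictly convex, and its support function is differentiable away from $0$.
\end{proof}

\subsection{The growth rate of $h$}
For $x\in F_0$, define
\[
U(x)=\limsup_{R\to\infty}R^{-1}\log h(\lfloor Rx\rfloor).
\]
Since $\log h$ is Lipschitz, $U$ is Lipschitz and positively homogeneous, and $\log h(z)\leq U(z)+o(|z|)$ uniformly. Moreover $U\leq0$ on the axes.

\begin{lem}\label{lem:U}
Let $0\leq k\leq3$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $U(y)\leq U(x)+\sigma_k(y-x)$ for $x,y\in F_k$.
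\item $U(v)<\sigma_k(v)$ for $v\in F_k\setminus\{0\}$.
\item If $x$ is in the relative interior of $F_k$, there are $x'\in F_k$, $l\notin\{0,k\}$ and $y\in F_l$ with
\[
U(x')=U(x)+\sigma_k(x'-x),\qquad U(y)=U(x')+\sigma_0(y-x').
\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) By homogeneity and continuity, we may take $x,y$ to be integer points in the relative interior of $F_k$. Put $v=y-x$ and fix $n$. Choose finitely many paths of the local walk from $0$ to its first visit to $nv$, of total probability at least $f_k(nv)/2$. For $R$ a large multiple of $n$, their translates along the segment $[Rx,Ry]$ are paths of $Z$ with the same probabilities. Hence $h(Rx)\geq(f_k(nv)/2)^{R/n}h(Ry)$. Let $R\to\infty$, and then $n\to\infty$.

(b) Suppose that $U(v)\geq\sigma_k(v)$. For $e_j\in F_k$ and $t>0$, part (a) gives
\[
\sigma_k(v)\leq U(te_j)+\sigma_k(v-te_j)\leq\sigma_k(v-te_j).
\]
By Lemma~\ref{lem:smooth}, $\partial_j\sigma_k(v)\leq0$ for all such $j$. Euler's identity gives $\sigma_k(v)\leq0$, contrary to \eqref{eq:cost}.

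(c) Fix $L>|x|$. Start $Z$ at $z_0=\lfloor Rx\rfloor$. Stop it at the first time $\tau$ when $|Z|\geq RL$, or $Z_l<k_0$ for some $l\neq k$. Only finitely many states can be visited, so $h(z_0)=\E_{z_0}h(Z(\tau))$.

If $k\geq1$, split each path at its last position before $\tau$ in $\{z_k<k_0\}$, and let $z'$ be the projection of this position on $F_k$. The first part is a path of the local walk of $F_k$. The second part, except for its first step, is a path of $S$. By (R1) and \eqref{eq:cost}, the paths with given $z'$ and given endpoint $z$ have total probability at most
\[
C\exp\bigl(-\sigma_k(z'-z_0)-\sigma_0(z-z')\bigr).
\]
If $k=0$, the same bound holds with $z'=z_0$. The number of pairs $(z',z)$ is polynomial in $R$. Keep the largest term in $\E_{z_0}h(Z(\tau))$, and let $R\to\infty$ along a suitable sequence. We obtain $x'\in F_k$ and $y\in F_0$, both of norm at most $L$, with
\begin{equation}\label{eq:dpp}
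U(y)\geq U(x)+\sigma_k(x'-x)+\sigma_0(y-x'),
\end{equation}
and either $|y|=L$ or $y\in F_l$ for some $l\notin\{0,k\}$.

Suppose that $|y|=L$ for arbitrarily large $L$. Dividing \eqref{eq:dpp} by $L$ and extracting limits, we get $x^*\in F_k$ and $y^*\neq0$ with $U(y^*)\geq\sigma_k(x^*)+\sigma_0(y^*-x^*)$. If $x^*=0$, this contradicts (b). If $x^*\neq0$, then $U(x^*)\geq\sigma_k(x^*)$ by (a), which again contradicts (b). So $y\in F_l$ for large $L$, and \eqref{eq:dpp} together with (a) gives the two equalities.
\end{proof}

\subsection{No spiral avoids the axes}

\begin{lem}\label{lem:neg}
$U\leq0$ on $F_0$.
\end{lem}

\begin{proof}
Otherwise $U(x_0)>c'|x_0|$ for some interior point $x_0$ and some $c'\in(0,c]$. Consider the cone $\mathcal C=\{x\in F_0:U(x)>c'|x|\}$. Its closure meets the axes only at $0$. So there is $\delta>0$ such that, for $k\geq1$, every $x\in\mathcal C\cap F_k$ has its two other coordinates at least $\delta|x|>0$.

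By \eqref{eq:cost}, $U-c'|\cdot|$ does not decrease along the moves of Lemma~\ref{lem:U}(c). We can therefore iterate these moves from $x_0$ forever. This gives points $x_n,x_n'\in\mathcal C\cap F_{j_n}$ for $n\geq1$, with $j_n\in\{1,2,3\}$ and $j_{n+1}\neq j_n$, such that
\[
U(x_n')=U(x_n)+\sigma_{j_n}(x_n'-x_n),\qquad U(x_{n+1})=U(x_n')+\sigma_0(v_n),
\]
where $v_n=x_{n+1}-x_n'$. We have $(v_n)_{j_n}\geq\delta|x_{n+1}|>0$ and $(v_n)_{j_{n+1}}\leq-\delta|x_n'|<0$. In particular
\begin{equation}\label{eq:angle}
(v_n)_{j_n}-(v_n)_{j_{n+1}}\geq\delta|v_n|.
\end{equation}

Let $a_n=\nabla\sigma_0(v_n)$, the point of $\{\Phi=1\}$ with outer normal $v_n$. For $n\geq2$, translate $x_n$ and $x_n'$ by a small $w\in H_{j_n}$. Three applications of Lemma~\ref{lem:U}(a) give
\[
U(x_{n+1})\leq U(x_{n-1}')+\sigma_0(v_{n-1}+w)+\sigma_{j_n}(x_n'-x_n)+\sigma_0(v_n-w),
\]
with equality at $w=0$. Differentiating in $w$, we get $a_n-a_{n-1}=t_ne_{j_n}$ for some real $t_n$. Moreover
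\[
t_n(v_n)_{j_n}=\sigma_0(v_n)-\langle a_{n-1},v_n\rangle\geq0,
\]
so $t_n\geq0$. The bounded sequence $(a_n)$ is thus non-decreasing in each coordinate, and it converges.

The set $\{\Phi\leq1\}$ has non-empty interior, so $\nabla\Phi\neq0$ on its boundary. Hence the normals $v_n/|v_n|$ converge to some $v$. Since $(v_{n-1})_{j_n}<0<(v_n)_{j_n}$, the $j$th coordinate of $v$ is zero for each $j$ that occurs infinitely often in $(j_n)$. This contradicts \eqref{eq:angle}.
\end{proof}

By Lemma~\ref{lem:neg}, $h(z)\leq Ce^{c|z|}$. Then (R2) gives, for every $z$,
\[
h(z)\P_z^h(T>n)=\E_z[h(Z(n));T>n]\leq C\rho^ne^{c|z|}\to0.
\]
So $Z$ visits $\T$ infinitely often under $\P^h$, contrary to Lemma~\ref{lem:crit}(b). Case (ii) of Theorem~\ref{thm:min} now follows from Lemma~\ref{lem:crit}(a).\qed

\section{The counterexample in dimension at least four}\label{sec:counter}

Let $d\geq4$, and read indices modulo $d$. Put $p_0=1/(100d)$ and $k_0=36$, and let $0<\epsilon\leq p_0$. The walk has three kinds of moves.

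\emph{Special moves} are available only when $\#\supp x\geq2$. Each has probability $p_0$:
\begin{enumerate}[label=(\alph*)]
\item $x\to x-e_j$, for $j\in\supp x$;
\item $x\to x-e_i-e_{i+1}+6e_{i+2}$, if $\{i,i+1\}\subset\supp x\subset\{i,i+1,i+2\}$;
\item $x\to x-36e_1-36e_2+e_j$, for $j\neq1,2$, if $x_1,x_2\geq36$.
\end{enumerate}
The $2d$ \emph{noise moves} $x\to(x\pm e_j)^+$ each have probability $\epsilon$. The \emph{default move} takes the remaining probability. It is $x\to x+e_k$ if $\supp x=\{k\}$, and $x\to(x-\one)^+$ otherwise. The special moves have total probability at most $0.02$, and the default move has probability at least $0.96$.

\textit{Step 1: the induced chains.} The noise makes all local walks irreducible. When $\#\supp x\geq2$, each positive coordinate has mean increment at most $-0.96+6\cdot0.04<-1/2$. Foster's criterion, applied to $\sum_{j\notin\Lambda}x_j^2$, shows that the induced chains are positive recurrent for $\Lambda\neq\emptyset$. All coordinates of $V^\Lambda$ are negative for $\#\Lambda\geq2$. We check $V_k>0$ in Step~3.

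\textit{Step 2: every point is cheap to reach from the origin.} We claim that there is $\eta\geq1$, depending only on $d$, and $c_\epsilon>0$, such that
\begin{equation}\label{eq:cheap}
\P_0(Z\text{ hits }z)\geq c_\epsilon e^{-\eta|z|},\qquad z\in\N^d.
\end{equation}
By aiming first at $z+\one$, we may assume $z\geq\one$. Four noise moves lead to $e_1+3e_2$. From $A(e_i+3e_{i+1})$, exactly $A$ moves (b) lead to $2A(e_{i+1}+3e_{i+2})$. So fewer than $B$ such moves lead to $B(e_1+3e_2)$, where $B$ is the least power of $2^d$ with $B\geq37|z|$. For each $j\neq1,2$, make $z_j$ moves (c) in direction $j$. The walk is now above $z$, and at most $4B$ moves (a) bring it to $z$. We have used at most $6B\leq222\cdot2^d|z|$ special moves, which proves \eqref{eq:cheap}.

\textit{Step 3: the axes are expensive to leave.} Fix $k$, let $\theta=2\eta+1$, and put
\[
W(x)=36x_{k-1}+6x_{k+1}+\sum_{j\notin\{k-1,k,k+1\}}x_j,\qquad f(x)=e^{\theta W(x)-x_k/36}.
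\]
If $x_k\geq1$, no special move increases $W$. This is clear for (a). For (c), one of the indices $1,2$ differs from $k$, so $W$ loses at least $36$ and gains at most $36$. For (b), we must have $i\in\{k,k-1,k-2\}$, and the changes of $W$ are respectively $-6+6$, $-36+36$ and negative. The first case uses $k+2\neq k-1$, that is, $d\geq4$.

No move lowers $x_k$ by more than $36$, and off the axis the default move lowers $W$ by at least $1$. So, for $x_k\geq1$,
\[
\frac{Pf(x)}{f(x)}\leq\max\bigl(e^{1-\theta}+0.02e,\ e^{-1/36}\bigr)+2d\epsilon\,e^{36\theta+1}=:\rho.
\]
Since $\theta$ does not depend on $\epsilon$, we can fix $\epsilon$ so that $\rho<1$. The same inequality holds everywhere for $Z^{\{k\}}$. Hence $\E_0e^{-Z^{\{k\}}_k(n)/36}\leq\rho^n$, and $V_k>0$ by Jensen's inequality. Assumptions \ref{as1}--\ref{as3} are thus satisfied.

\textit{Step 4: conclusion.} Let $\tau$ be the first time at which $W(Z)\geq Z_k$. The walk cannot visit $y=n\one$ before $\tau$. At $z=Z(\tau)$ we have $|z|\leq2W(z)$, so $f(z)\geq e^{\eta|z|}$. By \eqref{eq:cheap}, $K(z,y)\leq e^{\eta|z|}/c_\epsilon$. Since $f(Z)$ is a supermartingale up to time $\tau$,
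\[
K(te_k,y)=\E_{te_k}[K(Z(\tau),y);\tau<\infty]\leq f(te_k)/c_\epsilon=e^{-t/36}/c_\epsilon.
\]
This holds for all $k$, $t$ and $n$. The jumps are bounded, so any limit point of $K(\cdot,n\one)$ is a positive harmonic function, and it vanishes on the axes. Lemma~\ref{lem:crit}(a) completes the proof of Theorem~\ref{thm:min}.\qed

\section{Proof of Theorem~\ref{thm:quad}}\label{sec:quad}

\subsection{One-dimensional stationary laws}
The following lemma is a form of the classical Cram\'er--Lundberg estimate.

\begin{lem}\label{lem:1d}
Let Assumption \ref{as4} hold. Consider an irreducible positive recurrent chain on $\N$, with kernel $\bar p$ and stationary law $\varpi$, whose steps from the states $n\geq k_0$ are distributed as $\xi_j$. Then $e^{u_jn}\varpi(n)\to A\in(0,\infty]$. Moreover $A<\infty$ if and only if $\sum_z\bar p(b,z)e^{u_jz}<\infty$ for all $b<k_0$.
\end{lem}

\begin{proof}
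Tilt the law of $\xi_j$ by $e^{u_j\xi_j}$. The tilted walk has a finite mean $\tilde m>0$. Let $\tilde G$ be its Green function when killed below $k_0$, and $\tilde q(z)$ its probability of survival from $z$. The cycle formula gives, for $n\geq k_0$,
\begin{equation}\label{eq:1d}
e^{u_jn}\varpi(n)=\sum_{z\geq k_0}\kappa(z)\tilde G(z,n),\qquad\kappa(z)=e^{u_jz}\sum_{b<k_0}\varpi(b)\bar p(b,z).
\end{equation}
By the renewal theorem, $\tilde G$ is bounded and $\tilde G(z,n)\to\tilde q(z)/\tilde m$. Also $\tilde q(z)\geq\tilde q(k_0)>0$. Use dominated convergence if $\kappa$ is summable, and Fatou's lemma otherwise.
\end{proof}

In the quadrant, it follows that $\omega(y)=O(\pi_1(y_2)+\pi_2(y_1))$. It also follows that (N) holds if and only if $e^{u_2n}\pi_1(n)$ and $e^{u_1n}\pi_2(n)$ both have finite limits.

\subsection{The Green function}

\textit{Step 1: the free walk.} Let $a=(u_1/2,u_2/2)$. By the Cauchy--Schwarz inequality $\Phi(a)<1$, equality being excluded by irreducibility. So $\sum_yG(z,y)e^{\langle a,y\rangle}<\infty$. Since $e^{-\langle a,y\rangle}\leq\omega(y)$, we get
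\begin{equation}\label{eq:small}
G(z,y)=o(\omega(y))\qquad\text{for each }z\in\Z^2.
\end{equation}
Next, $S_2$ is transient and $e^{u_2S_2}$ is a martingale. Its Green function therefore satisfies
\begin{equation}\label{eq:line}
\sum_{t\in\Z}G(z+te_1,y)\leq Ce^{u_2(z_2-y_2)},
\end{equation}
and symmetrically for $S_1$. In particular
\begin{equation}\label{eq:dom}
G(z,y)\leq C\omega(y)e^{\min(u_1z_1,u_2z_2)}.
\end{equation}
Put $PG(b,y)=\sum_zp(b,z)G(z,y)$. By dominated convergence, $PG(b,y)=o(\omega(y))$ for every $b$ at which the sum in (M) is finite.

Let $T'$ be the first positive time at which $Z\in\T$. For any $b\in\T$ and $y\notin\T$,
\begin{equation}\label{eq:corner}
PG(b,y)-Pg^+(b,y)=\E_b[G(Z(T'),y);T'<\infty]=o(\omega(y)).
\end{equation}
Indeed, \eqref{eq:dom} bounds $G(z,y)/\omega(y)$ uniformly for $z\in\T$, and \eqref{eq:small} applies.

\textit{Step 2: identification of $\lambda_k$.} Assume (M). The measure $z\mapsto\pi_1(z_2)$ on $\Z\times\N$ is invariant for the kernel $p_1$ of $Z^{\{1\}}$. Write the invariance relation at $y\notin\T$, and iterate it at the points of $\N^2\setminus\T$. The remainder after $n$ iterations is at most the probability that the stationary induced chain stays in $[k_0,\infty)$ for $n$ steps, which tends to zero. Hence
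\[
\pi_1(y_2)=\lambda_1(y)+\sum_{z_1<k_0,\ z_2\geq0}\pi_1(z_2)\sum_{w\in\N^2\setminus\T}p_1(z,w)g^+(w,y).
\]
As $g^+\leq G$, the last term is at most
\[
\sum_{j\geq0}\pi_1(j)\sum_\zeta\mu_{(k_0,j\wedge k_0)}(\zeta)\Delta(j,\zeta,y),\qquad\Delta(j,\zeta,y)=\sum_{i<k_0}G\bigl((i,j)+\zeta,y\bigr).
\]
Summing the bound $G(z,y)\leq Ce^{u_1z_1}\omega(y)$ over $i<k_0$ gives $\Delta\leq Ce^{u_1\zeta_1}\omega(y)$. With \eqref{eq:small}, the same domination gives $\Delta=o(\omega(y))$ for fixed $j$ and $\zeta$. By \eqref{eq:line}, we also have $\Delta\leq Ce^{u_2(j+\zeta_2)}\omega(y)$.

For $j\geq k_0$, use the first bound and $\E e^{u_1\xi_1}=1$. For $j<k_0$, use the smaller of the two bounds and (M). Dominated convergence gives $\lambda_1(y)=\pi_1(y_2)+o(\omega(y))$. By symmetry, $\lambda_2(y)=\pi_2(y_1)+o(\omega(y))$.

\textit{Step 3: conclusion.} Under (M), Lemma~\ref{lem:exit} and \eqref{eq:corner} now give, as $|y|\to\infty$ outside $\T$,
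\begin{equation}\label{eq:three}
g(x,y)=(1+o(1))\Bigl(h_1(x)\frac{\pi_1(y_2)}{V_1}+h_2(x)\frac{\pi_2(y_1)}{V_2}\Bigr)+\sum_{b\in\T_0}g(x,b)PG(b,y).
\end{equation}
This proves (a). Together with Lemma~\ref{lem:1d}, it shows that (N) and (C) imply the asymptotics in (b).

Conversely, assume these asymptotics. Letting $y_1\to\infty$ first, Theorem~\ref{thm:axis} gives $e^{u_2n}\pi_1(n)\to c_1V_1$. Similarly $e^{u_1n}\pi_2(n)\to c_2V_2$. By Lemma~\ref{lem:1d}, (N) holds, and so does \eqref{eq:three}. Comparing the two asymptotics gives $PG(b,y)=o(\omega(y))$ for $b\in\T_0$ as $\min(y_1,y_2)\to\infty$. When $\min(y_1,y_2)$ stays bounded, $\omega(y)$ is bounded below, and $PG(b,y)\to0$ by \eqref{eq:small} and bounded convergence. So (C) holds.\qed

\subsection{Condition (N) and the dichotomy}\label{sec:sharp}
Let $u_1/u_2$ be rational. Assume (M), (C) and the part of (N) concerning $\T_2$. Suppose that, for $\varpi=\pi_1$, the weights $\kappa$ in \eqref{eq:1d} are bounded but not summable. This happens, for instance, if the jumps from $\T_1$ have bounded first coordinate, and second coordinate equal to $n$ with probability of order $e^{-u_2n}$.

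The function $\tilde G(z,n)$ is close to $1/\tilde m$ when $z$ and $n-z$ are large, and it is $O(e^{-u_2(z-n)})$ for $z>n$. So \eqref{eq:1d} gives
\[
e^{u_2n}\pi_1(n)\sim\tilde m^{-1}\sum_{k_0\leq z\leq n}\kappa(z).
\]
Thus $\ell(n)=\log(e^{u_2n}\pi_1(n))$ tends to infinity, with increments tending to zero. Taking $u_2y_2\in u_1\Z$, we see that $u_1y_1-u_2y_2+\ell(y_2)$ accumulates at every real number. By Theorem~\ref{thm:quad}(a), the Martin boundary is a whole segment, although $u_1/u_2$ is rational.

\section{Proof of Theorem~\ref{thm:prod}}\label{sec:prod}

Call the chain $x\to(x+\xi)^+$ on $\N^d$ the Lindley chain. From any starting point, its law converges to the law $\Pi$ of $(M_1,\ldots,M_d)$, which is stationary \cite{Lo-62}. By hypothesis, $\Pi(y)=\prod_j\varpi_j(y_j)$, where $\varpi_j$ is the law of $M_j$. Each coordinate is an irreducible chain, since the steps of a path of $S_j$ can be reordered with the upward ones first. By Lemma~\ref{lem:1d}, $\varpi_j(n)\asymp e^{-u_jn}$. In particular the Lindley chain is irreducible.

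\textit{Step 1: the size of $\pi_k$.} The chain induced by $\{k\}$ agrees with the Lindley chain of the coordinates $j\neq k$ outside the box $\mathcal B=\{0,\ldots,k_0-1\}^{d-1}$. For product type they agree everywhere. Let $G^{\mathcal B}$ be their common Green function killed on $\mathcal B$.

Outside $\mathcal B$, the stationary law $\pi$ of either chain is a finite positive combination of functions $G^{\mathcal B}(z,\cdot)$, by the cycle formula. The cycle formula at $z$ also gives $G^{\mathcal B}(z,\cdot)\leq G^{\mathcal B}(z,z)\pi(\cdot)/\pi(z)$ for either chain. So the two stationary laws are comparable:
\begin{equation}\label{eq:comp}
\pi_k(\hat y^k)\asymp\prod_{j\neq k}\varpi_j(y_j)\asymp e^{u_ky_k}\Pi(y).
\end{equation}
From now on $\omega(y)=\sum_k\pi_k(\hat y^k)$. Then $\omega(y)\geq ce^{c|y|}\Pi(y)$ for some $c>0$.

\textit{Step 2: the killed walk.} For small $\theta>0$, the function $f(x)=\sum_{j\neq k}e^{\theta x_j}$ is $\Pi$-integrable. For the Lindley chain of the coordinates $j\neq k$, its one-step mean is at most $\rho f+C$, with $\rho<1$. By \cite[Thm.~15.2.6]{MeTw-93}, this chain avoids $0$ for $n$ steps with probability at most $Cf(z)e^{-cn}$. Hence
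\begin{equation}\label{eq:tail}
\P_z(T>n)\leq Cf(z)e^{-cn}.
\end{equation}
Let $P_+$ be the restriction of $P$ to $\N^d\setminus\T$. It is dominated by the Lindley kernel, so $\Pi P_+^n(y)\leq\min(\Pi(y),Ce^{-cn})$. Summing over $n$ and using $\Pi(y)\geq ce^{-C|y|}$, we get
\begin{equation}\label{eq:pot}
\sum_z\Pi(z)g^+(z,y)\leq C(1+|y|)\Pi(y)=o(\omega(y)).
\end{equation}
In particular $g^+(z,y)$ and $Pg^+(b,y)$ are $o(\omega(y))$ for all fixed $z$ and $b$.

\textit{Step 3: identification of $\lambda_k$.} The measure $z\mapsto\pi_k(\hat z^k)$ is invariant for $Z^{\{k\}}$, which jumps like $Z$ from the points with $z_k\geq k_0$. So, for $y\notin\T$,
\[
\pi_k(\hat y^k)=\sum_{b\in\T_k}\pi_k(\hat b^k)p(b,y)+\sum_{z\notin\T}\pi_k(\hat z^k)P_+(z,y)+\epsilon_k(y).
\]
The error $\epsilon_k(y)$ involves only points $z$ with $z_k<k_0$ at bounded distance from $y$. It vanishes when $y_k$ is large, and \eqref{eq:comp} gives $|\epsilon_k(y)|\leq C\Pi(y)$.

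Iterate this identity $n$ times. Only points with $z_k\leq y_k+k_0n$ contribute to the remainder $\sum_z\pi_k(\hat z^k)P_+^n(z,y)$. By \eqref{eq:comp} and \eqref{eq:tail}, the remainder is at most $C(y_k+n)e^{-cn}$, which tends to zero. Using \eqref{eq:pot}, we obtain
\[
\pi_k(\hat y^k)=\lambda_k(y)+\sum_{z\notin\T}\epsilon_k(z)g^+(z,y)=\lambda_k(y)+o(\omega(y)).
\]
Lemma~\ref{lem:exit} now gives \eqref{eq:G}.\qed

\begin{thebibliography}{99}

\bibitem{ChDe-60}
G. Choquet and J. Deny (1960).
Sur l'\'equation de convolution $\mu=\mu*\sigma$.
\textit{C. R. Acad. Sci. Paris} \textbf{250} 799--801

\bibitem{Do-59}
J. L. Doob (1959).
Discrete potential theory and boundaries.
\textit{J. Math. Mech.} \textbf{8} 433--458

\bibitem{FaMaMe-95}
G. Fayolle, V. Malyshev and M. Menshikov (1995).
\textit{Topics in the constructive theory of countable Markov chains.}
Cambridge University Press

\bibitem{FrKoPe}
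S. Franceschi, I. Kourkova and M. Petit (2023).
Asymptotics for the Green's functions of a transient reflected Brownian motion in a wedge.
\textit{arXiv:2310.02673}

\bibitem{IR-09}
I. Ignatiouk-Robert (2009).
Martin boundary of a killed random walk on $\Z_+^d$.
\textit{arXiv:0909.3921}

\bibitem{IR-10}
I. Ignatiouk-Robert (2010).
Martin boundary of a reflected random walk on a half-space.
\textit{Probab. Theory Related Fields} \textbf{148} 197--245

\bibitem{IR-25}
I. Ignatiouk-Robert (2025).
A classification of asymptotic behaviors of Green functions of random walks in the quadrant.
\textit{Electron. J. Probab.} \textbf{30} 1--103

\bibitem{IKR}
I. Ignatiouk-Robert, I. Kurkova and K. Raschel (2024).
Reflected random walks and unstable Martin boundary.
\textit{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{60}, no.~1; \textit{arXiv:2009.11596}

\bibitem{KuMa-98}
I. Kurkova and V. Malyshev (1998).
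Martin boundary and elliptic curves.
\textit{Markov Process. Related Fields} \textbf{4} 203--272

\bibitem{LiHa}
Z. Liang and J. J. Hasenbein (2012).
Optimal paths in large deviations of symmetric reflected Brownian motion in the octant.
\textit{arXiv:1208.1971}

\bibitem{Lo-62}
R. M. Loynes (1962).
The stability of a queue with non-independent inter-arrival and service times.
\textit{Proc. Cambridge Philos. Soc.} \textbf{58} 497--520

\bibitem{MeTw-93}
S. P. Meyn and R. L. Tweedie (1993).
\textit{Markov chains and stochastic stability.}
Springer, London

\bibitem{NeSp-66}
P. Ney and F. Spitzer (1966).
The Martin boundary for random walk.
\textit{Trans. Amer. Math. Soc.} \textbf{121} 116--132

\bibitem{Sp-76}
F. Spitzer (1976).
\textit{Principles of random walk.}
Second edition. Springer, New York

\bibitem{Wo-00}
W. Woess (2000).
\textit{Random walks on infinite graphs and groups.}
Cambridge University Press

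\bibitem{Ze-98}
M. P. W. Zerner (1998).
Directional decay of the Green's function for a random nonnegative potential on $\Z^d$.
\textit{Ann. Appl. Probab.} \textbf{8} 246--280

\end{thebibliography}
\end{document}
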